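\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\ww}{\mathbf w_0}
\newcommand{\Ass}{\mathsf{Asso}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Generalized Associahedra and Products of Subword Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c$ be a Coxeter element of a finite Coxeter group and $\ww(c)$ the $c$-sorting word of the longest element. The generalized associahedra of Hohlweg, Lange and Thomas realize the subword complex of $c\,\ww(c)$. We replace the leading word $c$ by any product $u_1\cdots u_r$ of words in pairwise disjoint sets of generators. We prove that the resulting complex is polytopal if and only if the $r$ complexes defined by the words $u_i$ in their parabolic subgroups are polytopal. The construction is explicit and independent of the type, and generalized associahedra are the case of one-letter words.

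In particular, the complex is polytopal whenever each $u_i$ involves at most two generators. In every irreducible type of rank at least three, this gives realizations in arbitrarily large dimension of subword complexes that are not double root free.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(W,S)$ be a finite Coxeter system and $c$ a Coxeter element. C.~Hohlweg, C.~Lange and H.~Thomas~\cite[Theorem~3.4]{HLT} proved that the $c$-Cambrian fan is the normal fan of a simple polytope, the \emph{generalized associahedron} $\Ass^{\bm a}_c(W)$. They obtain it by discarding facets of the permutahedron $\Perm^{\bm a}(W)$.

The faces of this polytope are described by words. To a word $Q$ in $S$ that contains a reduced word for the longest element $w_0$, A.~Knutson and E.~Miller attach a simplicial sphere, the \emph{subword complex} $\Delta(Q)$. They ask whether it is \emph{polytopal}, that is, the boundary complex of a simplicial polytope~\cite[Question~6.4]{KM}. C.~Ceballos, J.-P.~Labb\'e and C.~Stump~\cite{CLS} showed that the sphere dual to $\Ass^{\bm a}_c(W)$ is $\Delta(c\,\ww(c))$. They also introduced the \emph{multi-cluster complexes} $\Delta(c^k\,\ww(c))$.

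\smallskip
The theorem of~\cite{HLT} has been extended to other initial seeds~\cite{HPS}, to other lattice quotients in types $A$ and $B$~\cite{PSa,PPR}, and to other words. The last direction is the one that concerns us. V.~Pilaud and C.~Stump~\cite{PS} realized all \emph{root independent} subword complexes by brick polytopes. M.~Gorsky~\cite{G} proved that $\Delta(cR)$ is dual to a $2$-truncated cube for every reduced word $R$ of $w_0$. Recently L.~Bossinger, M.~Gorsky and J.~Simental~\cite{BGS} for Weyl groups, and Z.~Li~\cite{Li} for all Coxeter groups, realized all \emph{double root free} subword complexes. These are the complexes in which no facet carries the same root twice. All of these results on words exclude double roots. With double roots, realizations were known in rank at most two~\cite{CLS} and for a few multi-cluster complexes of type~$A$~\cite{BP,CS}. Further ones follow from these by links, joins, doubling of letters and edge subdivisions.

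\smallskip
We prove a version of the theorem of~\cite{HLT} that allows double roots. Let $S=S_1\sqcup\dots\sqcup S_r$, let $u_i$ be an arbitrary word in $S_i$, and let $c_i$ be the restriction of $c$ to $S_i$. Then (Corollary~\ref{cor:main})
\[
 \Delta\big(u_1\cdots u_r\,\ww(c)\big)\text{ is polytopal}
 \iff
 \text{each }\Delta\big(u_i\,\ww(c_i)\big)\text{ is polytopal},
\]
where the $i$-th complex on the right is taken in the parabolic subgroup $W_{S_i}$. The same equivalence holds for realizations by complete fans. No compatibility between $c$ and the partition is required. If $u_1\cdots u_r=c$ and each $u_i$ is one letter, the left side is the cluster complex. As soon as some $u_i$ repeats a letter, the left side has a double root.

The construction treats two blocks at a time (Theorem~\ref{thm:main}). We take the product of any two polytopes that realize the two parabolic complexes. We then cut it by at most one half space for each positive root that lies in neither parabolic subsystem. The normal vectors of these half spaces are read off from the Cambrian fans of the two subgroups, and the right hand sides involve those of $\Perm^{\bm a}(W)$. For the cluster complex, these inequalities specialize to those of $\Ass^{\bm a}_c(W)$.

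Several ingredients are borrowed. Root and weight functions come from~\cite{CLS,PS}. Mesh relations were used to describe generalized associahedra in~\cite{BCDMTY,PPPP}. The idea of viewing a generalized associahedron as a truncated product is closest to~\cite{G}, where the factors are segments.

\smallskip
In \S\ref{se:sub} we collect what we need about subword complexes and sorting words. In \S\ref{se:camb} we define two piecewise linear maps from Cambrian fans. The main result is stated and proved in \S\ref{se:real}. In \S\ref{se:rem} we recover the realization of~\cite{HLT}, give a second family of polytopal words, and explain the limits of the result.

\section{Subword complexes and sorting words}\label{se:sub}

Let $W$ act on a Euclidean space $V$, with root system $\Phi$ and simple roots $\alpha_s$ normalized by $\sca{\alpha_s}{\alpha_s}=2$. Let $(v_s)_{s\in S}$ be the basis dual to the simple roots, and $D$ the chamber that it spans. Put $a_{st}=-\sca{\alpha_s}{\alpha_t}\ge0$ for $s\neq t$. Then
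\begin{equation}\label{eq:cartan}
 \alpha_s=2v_s-\sum_{t\ne s}a_{st}v_t,\qquad v_s+sv_s=\sum_{t\neq s}a_{st}v_t .
\end{equation}
We write $s^*=w_0sw_0$ and extend $*$ to words letter by letter. Note that $w_0v_s=-v_{s^*}$.

For $K\subseteq S$, let $V_K$ be the span of the $\alpha_s$ with $s\in K$, let $\Phi_K=\Phi\cap V_K$, and let $\pi_K$ be the orthogonal projection onto $V_K$. The word $c_K$ is obtained from $c$ by deleting the letters outside $K$.

We write $\le$ for the Bruhat order, and $x\preceq y$ if $y-x$ is a nonnegative combination of simple roots. If $z\le z'$ then $z'v_s\preceq zv_s$. The maps that send $z$ to the minimal and to the maximal element of $W_Kz$ preserve the Bruhat order~\cite[\S2.5]{BB}.

\subsection{Flips and mesh relations}
Let $Q=q_1\cdots q_m$ contain a reduced word for $w_0$. We identify a subword with its set of positions. The facets of $\Delta(Q)$ are the complements of the reduced words for $w_0$ in $Q$. This complex is a sphere~\cite{KM}, so any two facets are joined by a sequence of flips. The link of a face $F$ is $\Delta(Q\setminus F)$. The complex does not change under commutations of letters, or under the \emph{rotation} $qQ'\mapsto Q'q^*$.

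For a set $I$ of positions, let $\Pi(I,k)$ be the product of the letters $q_j$ with $j<k$ and $j\notin I$. Put $r(I,k)=\Pi(I,k)\alpha_{q_k}$. We recall the flip rule of~\cite[\S3]{CLS}. Let $I$ be a facet, $i\in I$ and $\beta=r(I,i)$. There is a unique $i'\notin I$ with $r(I,i')=\pm\beta$, and the sign is $+$ exactly when $i<i'$. The other facet that contains $I\setminus\{i\}$ is $I'=(I\setminus\{i\})\cup\{i'\}$. We have $\Pi(I',k)=s_\beta\Pi(I,k)$ if $\min(i,i')<k\le\max(i,i')$, and $\Pi(I',k)=\Pi(I,k)$ otherwise. In particular $r(I',i')=-\beta$. We call $\beta$ the \emph{root of the flip}.

A \emph{brick} of type $s$ is a pair $b=(j,j^+)$ of consecutive occurrences of $s$ in $Q$. It \emph{starts} at $j$ and \emph{ends} at $j^+$. Its \emph{weight} in a facet $I$ is $\omega(I,b)=\Pi(I,k)v_s$, which is the same for all $k$ with $j<k\le j^+$. Its \emph{mesh vector} is
\[
 m_b=e_j+e_{j^+}-\sum_{j<k<j^+}a_{sq_k}e_k\ \in\R^Q .
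\]

\begin{lem}\label{lem:flip}
Let $I\setminus\{i\}=I'\setminus\{i'\}$ be a flip with root $\beta=r(I,i)$. There are numbers $f_b\ge0$, not all zero, such that $\omega(I,b)-\omega(I',b)=f_b\beta$ for every brick $b$. The vector
\[
 \lambda=\sum_b f_b\,m_b
\]
is supported on $I\cup I'$, and $\lambda_i=\lambda_{i'}=1$.
\end{lem}

\begin{proof}
The statement is symmetric in $I$ and $I'$, so let $i<i'$. For $i<k\le i'$ and $s\in S$ we have $\Pi(I,k)v_s-\Pi(I',k)v_s=\sca{v_s}{\Pi(I,k)^{-1}\beta}\beta$. The root $\beta$ first becomes an inversion at position $i'$, so $\Pi(I,k)^{-1}\beta$ is positive. Hence $f_b\ge0$. Also $f_b=1$ for the brick of type $q_{i'}$ that ends at $i'$. This brick exists, because weights to the left of the first occurrence of a letter do not depend on the facet.

Fix a position $k$, and let $s=q_k$. Add the two weights of type $s$ on either side of $k$, and subtract $\sum_{t\neq s}a_{st}\Pi(I,k)v_t$. By~\eqref{eq:cartan} the result is $r(I,k)$ if $k\in I$, and $0$ otherwise. The weights before the first and after the last occurrence of a letter $t$ are $v_t$ and $w_0v_t$ in every facet. Subtracting the identities for $I$ and $I'$ gives
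\[
 \beta\otimes\lambda=\sum_{k\in I}r(I,k)\otimes e_k-\sum_{k\in I'}r(I',k)\otimes e_k .
\]
This proves the remaining claims.
\end{proof}

We also need the case $w=sw_0$ of a theorem of D.~Jahn and C.~Stump.

\begin{prop}[{\cite[Theorem~3.1]{JS}}]\label{prop:JS}
Let $Q$ contain a reduced word for $w_0$, let $s\in S$, and let $I$ be the complement in $Q$ of a reduced word for $sw_0$. Then $\alpha_s$ is a nonnegative combination of the roots $r(I,i)$, $i\in I$.
\end{prop}

\subsection{Sorting words}
From now on $R=\ww(c)=s_1\cdots s_N$ is the $c$-sorting word of $w_0$. Put
\[
 w_j=s_1\cdots s_j,\qquad \beta_j=w_{j-1}\alpha_{s_j},\qquad
 \gamma_j=w_{j-1}v_{s_j},\qquad \gamma_j'=w_jv_{s_j}=\gamma_j-\beta_j .
\]
For $K\subseteq S$, let $R_K$ be the set of positions $j$ with $\beta_j\in\Phi_K$. We use two known facts.
\begin{itemize}
\item[(S1)] If $c=c'c''$, then $c'\,\ww(c''c')$ and $\ww(c)\,c'^*$ agree up to commutations. Up to commutations, $R$ is a prefix of $ccc\cdots$. See~\cite[\S4]{CLS} and~\cite{Sp}.
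\item[(S2)] The roots $\beta_j$, $j\in R_K$, taken in this order, form the inversion sequence of a word that agrees with $\ww(c_K)$ up to commutations. This follows from~\cite[Proposition~3.11]{RS2}, because the skew form used there restricts to parabolic subgroups.
\end{itemize}
By (S1), any two noncommuting generators alternate in $R$. Moreover, if $j$ is the $(k+1)$-st occurrence of $s$, then $\gamma_j=c^kv_s$ and $\gamma'_j=c^{k+1}v_s$. Hence $\beta_j=\gamma_j-c\gamma_j$.

\begin{lem}\label{lem:weights}
Let $j\in R_K$.
\begin{enumerate}
\item[(i)] For $t\notin K$ we have $\sca{\gamma_j}{\alpha_t}\le0\le\sca{\gamma'_j}{\alpha_t}$.
\item[(ii)] The vectors $\pi_K\gamma_j$ and $\pi_K\gamma'_j$ are the vectors $\gamma$ and $\gamma'$ attached to the root $\beta_j$ in the word $\ww(c_K)$ of $W_K$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\beta_j=\sum_s b_s\alpha_s$, and write $s\to t$ if $s$ precedes $t$ in $c$. Apply the letters of $c$ to $\gamma_j$ one at a time. Since $\beta_j=\gamma_j-c\gamma_j$, the letter $t$ subtracts $b_t\alpha_t$. This gives
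\[
 \sca{\gamma_j}{\alpha_t}=b_t-\sum_{t\to s}a_{st}b_s,\qquad
 \sca{\gamma'_j}{\alpha_t}=-b_t+\sum_{s\to t}a_{st}b_s .
\]
For $t\notin K$ we have $b_t=0$, which proves (i). For $t\in K$ the right hand sides depend only on $\beta_j$ and $c_K$, which proves (ii).
\end{proof}

\begin{lem}\label{lem:restrict}
Let $u$ be a word in $K$. The vertices of $\Delta(uR)$ lie in $u\cup R_K$, and those of $\Delta(Ru^*)$ lie in $R_K\cup u^*$. Both complexes are isomorphic to the complex $\Delta(u\,\ww(c_K))$ of $W_K$.
\end{lem}

\begin{proof}
In the facet $u$ of $\Delta(uR)$, the positions that carry a root of $\Phi_K$ are exactly those of $u\cup R_K$. A flip with root in $\Phi_K$ acts on the root function by a reflection of $W_K$. By induction, every facet lies in $u\cup R_K$, and this remains the set of positions that carry a root of $\Phi_K$.

The flip rule refers only to the roots at these positions and to their order. By (S2), these data agree with those of the facet $u$ of $\Delta(u\,\ww(c_K))$. So the two complexes have the same facets. This is the restriction argument of~\cite[\S3]{PS}. The claims about $\Delta(Ru^*)$ follow by rotation.
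\end{proof}

\section{Cambrian fans of parabolic subgroups}\label{se:camb}

The $c_K$-Cambrian fan is a complete simplicial fan in $V_K$. It coarsens the Coxeter fan of $W_K$ and has $|R_K|+|K|$ rays~\cite{RS1}. The chambers of the prefixes of $\ww(c_K)$, up to commutations, are cones of this fan, and each ray belongs to one of them~\cite[Theorems~1.2 and~2.6]{HLT}. By Lemma~\ref{lem:weights}(ii), each of the following two lists therefore contains one generator of each ray:
\begin{align}
 &\pi_K\gamma_j\ \ (j\in R_K),\qquad -\pi_Kv_s\ \ (s\in K);\label{eq:list1}\\
 &\pi_K\gamma'_j\ \ (j\in R_K),\qquad \phantom{-}\pi_Kv_s\ \ (s\in K).\label{eq:list2}
\end{align}

For $x\in V$, write $\pi_Kx$ as the nonnegative combination of the generators~\eqref{eq:list1} of a cone that contains it. Let $\varphi_K(x)\in\R_{\ge0}^{R_K}$ be the vector of coefficients of the $\pi_K\gamma_j$. The remaining coefficients are discarded. Define $\varphi'_K(x)\in\R_{\ge0}^{R_K}$ in the same way from~\eqref{eq:list2}.

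\begin{lem}\label{lem:phi}
The maps $\varphi_K$ and $\varphi'_K$ have the following properties.
\begin{enumerate}
\item[(i)] If $j\in R_K$, then $\varphi_K(\gamma_j)=\varphi'_K(\gamma'_j)=e_j$.
\item[(ii)] If $s\in S$, then $\varphi_K(-v_s)=\varphi'_K(v_s)=0$.
\item[(iii)] If $j\in R_{S\setminus K}$, then $\varphi_K(\gamma_j)=\varphi'_K(\gamma'_j)=0$.
\item[(iv)] If $j\notin R_K$, then each map agrees with a linear map on $w_{j-1}D\cup w_jD$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the definition. The chambers $\pm\pi_KD$ are cones of the Cambrian fan, so $\varphi_K$ vanishes on $-D$ and $\varphi'_K$ vanishes on $D$. This gives (ii). In the situation of (iii), Lemma~\ref{lem:weights}(i) shows that $\pi_K\gamma_j\in-\pi_KD$ and $\pi_K\gamma'_j\in\pi_KD$. In the situation of (iv), no reflecting hyperplane of $W_K$ separates the two chambers. They project into one chamber of $W_K$, hence into one Cambrian cone.
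\end{proof}

\section{Realizing subword complexes}\label{se:real}

\subsection{A general criterion}
We say that vectors $n_k$, indexed by the vertices of a simplicial sphere $\Delta$, \emph{realize} $\Delta$ if the cones spanned by the faces of $\Delta$ form a complete simplicial fan with face poset $\Delta$. The following criteria are standard. For (i) see~\cite[\S4.5]{DRS} and~\cite{BCL}. For (ii) see~\cite[Lemma~2.1]{CFZ}, or~\cite[Theorem~3.1]{HLT} for an equivalent form.

\begin{prop}\label{prop:criterion}
Let $\Delta$ be a simplicial sphere, with vectors $n_k$ attached to its vertices.
\begin{enumerate}
\item[(i)] Suppose that the vectors of each facet form a basis. Suppose that in each flip $I\setminus\{i\}=I'\setminus\{i'\}$, the vectors $n_i$ and $n_{i'}$ lie on opposite sides of the hyperplane spanned by the common vectors. Suppose finally that the interior of some maximal cone meets no other maximal cone. Then the $n_k$ realize $\Delta$.
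\item[(ii)] Suppose that the $n_k$ realize $\Delta$. Let $h_k$ be real numbers such that, in each flip, the dependence $\sum_{k\in I\cup I'}\mu_kn_k=0$ with $\mu_i,\mu_{i'}>0$ satisfies $\sum_k\mu_kh_k>0$. Then $\{x\mid \sca{x}{n_k}\le h_k\text{ for all }k\}$ is a simple polytope whose normal fan is the fan of the $n_k$.
\end{enumerate}
\end{prop}

\subsection{Gluing two realizations}\label{sub:glue}
Let $S=J\sqcup K$, let $u_J$ be a word in $J$, and let $u_K$ be a word in $K$. By rotation, $\Delta(u_Ju_KR)$ is isomorphic to $\Delta(Q)$, where
\[
 Q=u_K\;R\;u_J^* .
\]
We work with this word. The set $I_0=u_K\cup u_J^*$ is a facet. The links of its two parts are
\[
 \Delta_K=\Delta(u_KR)\cong\Delta(u_K\ww(c_K)),\qquad
 \Delta_J=\Delta(Ru_J^*)\cong\Delta(u_J\ww(c_J)).
\]
By Lemma~\ref{lem:restrict}, their vertices lie in the disjoint sets $Q_K=u_K\cup R_K$ and $Q_J=R_J\cup u_J^*$.

Define linear maps $\Psi_K\colon\R^Q\to\R^{Q_K}$ and $\Psi_J\colon\R^Q\to\R^{Q_J}$ by
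\[
 \Psi_K(e_k)=\begin{cases} e_k& k\in u_K,\\ \varphi_K(\gamma_k)& k\in R,\\ 0& k\in u_J^*,\end{cases}
 \qquad\quad
 \Psi_J(e_k)=\begin{cases} 0& k\in u_K,\\ \varphi'_J(\gamma'_k)& k\in R,\\ e_k& k\in u_J^*.\end{cases}
\]
Put $\Psi=\Psi_J\oplus\Psi_K$. Each $\Psi(e_k)$ has nonnegative coordinates. By Lemma~\ref{lem:phi}, $\Psi(e_k)=e_k$ for $k\in Q_J\cup Q_K$.

Suppose that $\Delta_J$ and $\Delta_K$ are realized by fans $\Sigma_J$ and $\Sigma_K$. We regard their generators $n_p$ as generators of the product fan $\Sigma_J\times\Sigma_K$. Put $n_p=0$ if $p\in Q_J\cup Q_K$ is not a vertex of $\Delta_J$ or $\Delta_K$. For each vertex $k$ of $\Delta(Q)$, let
\begin{equation}\label{eq:nk}
 n_k=\sum_{p\in Q_J\cup Q_K}\Psi(e_k)_p\,n_p .
\end{equation}
The proof of the following theorem is given in \S\ref{sub:proof}.

\begin{thm}\label{thm:main}
Let $c$ be any Coxeter element of $W$, and keep the notation above.
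\begin{enumerate}
\item[(i)] The vectors $n_k$ realize $\Delta(Q)$. Their fan $\Sigma$ refines $\Sigma_J\times\Sigma_K$.
\item[(ii)] Suppose that $\Sigma_J$ and $\Sigma_K$ are the normal fans of polytopes $P_J$ and $P_K$, and let $h$ be the support function of $P_J\times P_K$. Let $\bm a$ lie in the interior of $D$. For all sufficiently large $\tau$, the set
\[
 \big\{x\ \big|\ \sca{x}{n_k}\le \tau\,h(n_k)+\sca{\bm a}{v_{q_k}}\ \text{ for every vertex $k$ of }\Delta(Q)\big\}
\]
is a simple polytope with normal fan $\Sigma$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $S=S_1\sqcup\dots\sqcup S_r$, let $u_i$ be a word in $S_i$, and let $c_i=c_{S_i}$. Then $\Delta(u_1\cdots u_r\,\ww(c))$ is polytopal if and only if each complex $\Delta(u_i\,\ww(c_i))$ of $W_{S_i}$ is polytopal. The same holds with ``realized by a complete fan'' in place of ``polytopal''.
\end{cor}

\begin{proof}
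Take $J=S_1$, $u_J=u_1$ and $u_K=u_2\cdots u_r$. If $\Delta_J$ and $\Delta_K$ have one of the two properties, so does $\Delta(Q)$, by Theorem~\ref{thm:main}. The converse holds because both properties pass to links. Now use induction on $r$ inside $W_K$.
\end{proof}

\begin{cor}\label{cor:explicit}
The complex $\Delta(u_1\cdots u_r\,\ww(c))$ is polytopal if each block is of one of the following kinds:
\begin{enumerate}
\item[(i)] $|S_i|\le2$, and $u_i$ is arbitrary;
\item[(ii)] $S_i$ has type $A_3$, $A_4$ or $A_5$, and $u_i=c_i^2$;
\item[(iii)] $S_i$ has type $A_3$, and $u_i=c_i^3$.
\end{enumerate}
It is realized by a complete fan if we also allow blocks of type $A_3$ with arbitrary $u_i$.
\end{cor}

\begin{proof}
In rank at most two, every spherical subword complex is a link in the boundary of a cyclic polytope or of a simplex~\cite[Theorem~2.15 and \S6]{CLS}. The complexes in (ii) and (iii) are those of $2$-triangulations of the $8$-gon, $9$-gon and $10$-gon, and of $3$-triangulations of the $10$-gon. They are polytopal by~\cite{BP,CS}. All spherical subword complexes of type $A_3$ are realized by fans~\cite{BCL}.
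\end{proof}

\begin{expl}
The Coxeter graph of type $E_8$ splits into four edges. Let $c=c_1c_2c_3c_4$ accordingly. For every $k\ge1$, the complex $\Delta(c_1^kc_2^kc_3^kc_4^k\,\ww(c))$ is dual to a simple polytope of dimension $8k$ with $120+8k$ facets. The case $k=1$ is the generalized associahedron. For $k\ge2$ the initial facet carries each simple root $k$ times, so the complex is not double root free.
\end{expl}

\begin{expl}
Let $W$ have type $A_n$, with $c=s_1\cdots s_n$ and $J=\{s_1,\dots,s_p\}$. Label the position of $R$ with root $\alpha_x+\dots+\alpha_y$ by the interval $[x,y]$. The proof of Lemma~\ref{lem:weights} gives $\gamma=v_y-v_{x-1}$ and $\gamma'=v_{y+1}-v_x$, with $v_0=v_{n+1}=0$. So~\eqref{eq:nk} reads
\[
 n_{[x,y]}=n_{[x,p]}+n_{[p+1,y]}\qquad\text{for }x\le p<y .
\]
For $n=3$, $p=1$, $u_J=s_1$ and $u_K=(s_2s_3)^2$, the product is a prism over the polar of the cyclic $4$-polytope with $7$ vertices. The prism has $28$ vertices. The two new half spaces turn it into a simple $5$-polytope with $11$ facets and $44$ vertices.
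\end{expl}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}
Call a brick of $Q$ a \emph{$K$-brick} if it starts in $Q_K$, and a \emph{$J$-brick} if it ends in $Q_J$. A brick may be both. A brick that is neither is \emph{mixed}. Both ends of a mixed brick lie in $R$.

The first lemma is the key point. It shows that a $K$-brick can change its weight only in a flip with root in $\Phi_K$.

\begin{lem}\label{lem:rigid}
If $b$ is a $K$-brick, then $\omega(I,b)$ modulo $V_K$ does not depend on the facet $I$. If $b$ is a $J$-brick, then $\omega(I,b)$ modulo $V_J$ does not depend on $I$.
\end{lem}

\begin{proof}
Let $b$ have type $s$. If $b$ starts in $u_K$, its weight lies in $W_Kv_s\subseteq v_s+V_K$. If $b$ ends in $u_J^*$, its weight lies in $W_Jw_0v_s\subseteq w_0v_s+V_J$.

For the other cases, cut $Q$ after the $l$-th letter of $R$, where $0\le l\le N$. Let $x$ be the product of the letters before the cut that are not in $I$. Then
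\begin{equation}\label{eq:two}
 x=yz=y'z'\qquad\text{with}\quad y\in W_K,\quad y'\in W_J,\quad z\le w_l\le z' .
\end{equation}
The first factorization is clear. For the second, the letters after the cut give $x\,z''\,w_0y''w_0=w_0$ with $z''\le w_l^{-1}w_0$ and $y''\in W_J$. Take $y'=y''^{-1}$ and $z'=w_0z''^{-1}$.

\smallskip\noindent\textbf{Case 1:} $b$ starts at $j\in R_K$. Take $l=j$, so that $\omega(I,b)=xv_s$. Let $x_0$ be the minimal element of $W_Jw_j$. Then $x_0\le x$ by~\eqref{eq:two}. Both $x_0v_s$ and $\gamma'_j$ pair nonnegatively with $\alpha_t$ for all $t\in J$, the latter by Lemma~\ref{lem:weights}(i). They lie in the same $W_J$-orbit, so they are equal. Hence $xv_s\preceq\gamma'_j$.

On the other hand, $W_K$ fixes $v_t$ for $t\in J$. So $\sca{xv_s}{v_t}=\sca{zv_s}{v_t}\ge\sca{\gamma'_j}{v_t}$. The coefficient of $\alpha_t$ in $xv_s-\gamma'_j$ therefore vanishes for each $t\in J$. That is, $xv_s\in\gamma'_j+V_K$.

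\smallskip\noindent\textbf{Case 2:} $b$ ends at $j\in R_J$. Take $l=j-1$, and let $x_1$ be the maximal element of $W_Kw_{j-1}$. Then $x\le x_1$. Both $x_1v_s$ and $\gamma_j$ pair nonpositively with $\alpha_t$ for all $t\in K$, so they are equal. Hence $\gamma_j\preceq xv_s$. For $t\in K$ we also have $\sca{xv_s}{v_t}=\sca{z'v_s}{v_t}\le\sca{\gamma_j}{v_t}$. Thus $xv_s\in\gamma_j+V_J$.
\end{proof}

\begin{lem}\label{lem:kill}
If $b$ is not a $K$-brick, then $\Psi_K(m_b)=0$. If $b$ is not a $J$-brick, then $\Psi_J(m_b)=0$.
\end{lem}

\begin{proof}
If $b$ starts in $u_J^*$, then $m_b$ is supported on $u_J^*$ and $\Psi_K(m_b)=0$. Suppose that $b$ starts at $j\in R\setminus R_K$, and let $s=s_j$. By~\eqref{eq:cartan},
\begin{equation}\label{eq:mesh}
 \gamma_j+w_jv_s=\sum_{t\ne s}a_{st}\,w_jv_t .
\end{equation}
All vectors here lie in $w_{j-1}D\cup w_jD$. By Lemma~\ref{lem:phi}(iv), the identity is preserved if we apply $\varphi_K$ to each of them.

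For $t\in S$, the vector $w_jv_t$ equals $\gamma_k$, where $k$ is the first occurrence of $t$ in $R$ after $j$. If there is no such $k$, it equals $-v_{t^*}$, on which $\varphi_K$ vanishes. For $a_{st}>0$ the letters $s$ and $t$ alternate in $R$. So this $k$, when it exists, lies inside $b$ and is the only occurrence of $t$ in $R$ that does. Since $\Psi_K$ vanishes on $u_J^*$, the image of~\eqref{eq:mesh} is the equation $\Psi_K(m_b)=0$.

Similarly, $\Psi_J(m_b)=0$ if $b$ ends in $u_K$. If $b$ ends at $j\in R\setminus R_J$, write the left side of~\eqref{eq:mesh} as $w_{j-1}v_s+\gamma'_j$, note that $w_jv_t=w_{j-1}v_t$ for $t\neq s$, and apply $\varphi'_J$. Now $w_{j-1}v_t$ equals $\gamma'_k$ for the last occurrence $k$ of $t$ in $R$ before $j$. If there is no such $k$, it equals $v_t$, on which $\varphi'_J$ vanishes. We conclude as before.
\end{proof}

For a set $I$ of positions, we abbreviate the family $(\Psi_K(e_k))_{k\in I}$ to $\Psi_K(I)$, and likewise for $\Psi_J$ and $\Psi$.

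\begin{lem}\label{lem:base}
For each facet $I$ of $\Delta(Q)$ there is a unique facet $I_K$ of $\Delta_K$ such that $\Psi_K(I)$ spans the coordinate subspace $\R^{I_K}$. Every $K$-brick has the same weight in $I$ as in $I_K\cup u_J^*$. A flip with root outside $\Phi_K$ does not change $I_K$.

The same statements hold for $J$, with a facet $I_J$ of $\Delta_J$ and the facet $u_K\cup I_J$ of $\Delta(Q)$.
\end{lem}

\begin{proof}
Consider a flip with root outside $\Phi_K$, and take $f_b$ and $\lambda$ from Lemma~\ref{lem:flip}. By Lemma~\ref{lem:rigid}, $f_b=0$ for all $K$-bricks. So their weights do not change, and $\Psi_K(\lambda)=0$ by Lemma~\ref{lem:kill}. Since $\lambda_i=\lambda_{i'}=1$, the span of $\Psi_K(I)$ does not change either.

If $I$ contains $u_J^*$, then $I\setminus u_J^*\subseteq Q_K$, and $I_K=I\setminus u_J^*$ has the required properties. It remains to show that every facet can be joined to such a facet by flips with roots outside $\Phi_K$.

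Let $\xi=\sum_{t\in J}v_t$. As long as some $i\in I$ has $\sca{\xi}{r(I,i)}>0$, flip it. Its root is not in $\Phi_K$. The flip strictly decreases $\sum_b\sca{\xi}{\omega(I,b)}$, so the process stops at a facet $I$ with $\sca{\xi}{r(I,i)}\le0$ for all $i\in I$. Suppose that $u_J^*\not\subseteq I$. Let $k$ be the last position of $u_J^*$ outside $I$, with letter $t^*$, where $t\in J$. The letters before $k$ that are not in $I$ form a reduced word for $w_0t^*=tw_0$. The part of $Q$ before $k$ contains $R$. By Proposition~\ref{prop:JS}, $\alpha_t$ is a nonnegative combination of roots $r(I,i)$ with $i\in I$. This contradicts $\sca{\xi}{\alpha_t}=1$.

For $J$, let $\xi=\sum_{s\in K}v_s$ and flip the positions with $\sca{\xi}{r(I,i)}<0$ until none is left. Suppose that $k$ is then the first position of $u_K$ outside $I$, with letter $s$. The letters after $k$ that are not in $I$ form a reduced word for $sw_0$. Apply Proposition~\ref{prop:JS} to the part of $Q$ after $k$, and multiply by $s$. It follows that $-\alpha_s$ is a nonnegative combination of roots $r(I,i)$ with $i\in I$. This is again a contradiction.
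\end{proof}

Put $\bar I=I_J\cup I_K$. This is a facet of the join of $\Delta_J$ and $\Delta_K$, and $|\bar I|=|u_J|+|u_K|=|I|$. Since $\Psi(e_k)$ has nonnegative coordinates,
\begin{equation}\label{eq:inside}
 \Psi(e_k)\in\R_{\ge0}^{\bar I}\qquad\text{for all }k\in I .
\end{equation}

\begin{lem}\label{lem:walls}
Each flip $I\setminus\{i\}=I'\setminus\{i'\}$ is of one of two kinds.
\begin{enumerate}
\item[(a)] We have $\bar I=\bar I'$. The numbers $f_b$ of Lemma~\ref{lem:flip} vanish except on mixed bricks, and $\Psi(\lambda)=0$.
\item[(b)] We have $\bar I\setminus\{p\}=\bar I'\setminus\{p'\}$ with $p\ne p'$. The vectors $\Psi(I\cap I')$ lie in $\R^{\bar I\cap\bar I'}$, while $\Psi(e_i)_p>0$ and $\Psi(e_{i'})_{p'}>0$.
\end{enumerate}
Moreover, $\Psi(I)$ is a basis of $\R^{\bar I}$ for every facet $I$.
\end{lem}

\begin{proof}
If $\bar I=\bar I'$, all $K$-bricks and $J$-bricks have the same weights in $I$ and $I'$, by Lemma~\ref{lem:base}. So (a) follows from Lemma~\ref{lem:kill}.

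Otherwise, say $I_K\ne I'_K$; the case $I_J\neq I'_J$ is the same. The root of the flip lies in $\Phi_K$, hence not in $\Phi_J$, so $I_J=I'_J$. The span of $\Psi_K(I\cap I')$ has codimension at most one in each of the two distinct coordinate subspaces $\R^{I_K}$ and $\R^{I'_K}$. It is therefore their intersection, and $I_K\setminus\{p\}=I'_K\setminus\{p'\}$ for some $p\neq p'$. The coordinates $\Psi(e_i)_p$ and $\Psi(e_{i'})_{p'}$ are then nonzero, so they are positive. This is (b).

The last claim holds for $I_0$, where $\Psi(e_k)=e_k$. It is preserved by flips of kind (a), because $\Psi(\lambda)=0$ and $\lambda_i=\lambda_{i'}=1$. It is preserved by flips of kind (b), because $\Psi(I\cap I')$ is then a basis of $\R^{\bar I\cap\bar I'}$ and $\Psi(e_{i'})_{p'}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a facet $I$, let $C(I)$ be the cone spanned by the $n_k$ with $k\in I$. Let $C(\bar I)$ be the maximal cone of $\Sigma_J\times\Sigma_K$ indexed by $\bar I$. By~\eqref{eq:inside} and Lemma~\ref{lem:walls}, the vectors $n_k$, $k\in I$, form a basis, and $C(I)\subseteq C(\bar I)$.

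We check the other two conditions of Proposition~\ref{prop:criterion}(i). In a flip of kind (a), we have $\sum_k\lambda_kn_k=0$ with $\lambda_i=\lambda_{i'}=1$. So $n_i$ and $n_{i'}$ lie on opposite sides of the common wall. In a flip of kind (b), the common wall spans the hyperplane between $C(\bar I)$ and $C(\bar I')$. The vectors $n_i$ and $n_{i'}$ lie strictly on the sides of $n_p$ and $n_{p'}$, which are opposite.

Next suppose that $\bar I=I_0$. For $p\in I_0$, the only position $k$ with $\Psi(e_k)_p\neq0$ is $p$ itself. Since $\Psi(I)$ spans $\R^{I_0}$, we get $I=I_0$. Thus every other cone $C(I)$ lies in a maximal cone of $\Sigma_J\times\Sigma_K$ different from $C(I_0)$. It does not meet the interior of $C(I_0)$. This proves (i).

For (ii), put $d_k=\sca{\bm a}{v_{q_k}}$ and extend it to a linear form $d$ on $\R^Q$. A mixed brick $b$ of type $s$ lies in $R$, so it contains exactly one occurrence of each $t$ with $a_{st}>0$. By~\eqref{eq:cartan}, $d(m_b)=\sca{\bm a}{\alpha_s}>0$.

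In a flip of kind (a), the dependence among the $n_k$ is $\lambda$, and $h$ is linear on $C(\bar I)$. Hence, for every $\tau$,
\[
 \sum_k\lambda_k\big(\tau h(n_k)+d_k\big)=\sum_{b\text{ mixed}}f_b\,d(m_b)>0 .
\]

In a flip of kind (b), let $\mu$ be the dependence, with $\mu_i,\mu_{i'}>0$. Let $\ell$ be the linear function that agrees with $h$ on $C(\bar I)$. Then $h(n_k)=\ell(n_k)$ for $k\in I$. Also $h(n_{i'})>\ell(n_{i'})$, because $n_{i'}$ lies outside the normal cone $C(\bar I)$. So $\sum_k\mu_kh(n_k)>0$, and $\sum_k\mu_k(\tau h(n_k)+d_k)>0$ for large $\tau$.

There are finitely many flips, so Proposition~\ref{prop:criterion}(ii) applies for all large $\tau$.
\end{proof}

\section{Observations and remarks}\label{se:rem}

\subsection{Recovering the realization of~\cite{HLT}}
Let $c'$ be a Coxeter element, and factor it as $c'=c_Kc_J$ with $J$ and $K$ nonempty. Take $c=c_Jc_K$, $u_J=c_J$ and $u_K=c_K$. By (S1), the word $Q$ agrees up to commutations with both $c'\,\ww(c')$ and $\ww(c')\,c'^*$. The half spaces that define $\Ass^{\bm a}_{c'}(W)$ are
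\[
 \sca{x}{g_k}\le\sca{\bm a}{v_{q_k}},\qquad\text{where } g_k=q_1\cdots q_{k-1}v_{q_k},
\]
and the $g_k$ realize $\Delta(Q)$ as the $c'$-Cambrian fan~\cite{HLT,PS}. They are the vectors $v_s$, $s\in K$, on $u_K$, and the vectors $-v_t$, $t\in J$, on $u_J^*$. So the projections $\pi_Kg_p$ realize the link $\Delta_K$, and the projections $\pi_Jg_p$ realize the link $\Delta_J$. Take these fans as $\Sigma_K$ and $\Sigma_J$.

Noncommuting letters alternate in all of $Q$. Hence the map $e_k\mapsto g_k$ kills every mesh vector, and $d(m_b)>0$ for every brick. Each position of $R\setminus R_K$ starts a brick, and each position of $R\setminus R_J$ ends one. Descending and ascending induction with Lemma~\ref{lem:kill} now give $n_k=(\pi_Jg_k,\pi_Kg_k)$. So $\Sigma$ is the $c'$-Cambrian fan, up to this linear isomorphism.

In every flip, of either kind, the dependence among the $n_k$ is now $\lambda$, and $d(\lambda)>0$. We may therefore take $\tau=0$ in Theorem~\ref{thm:main}(ii). The resulting polytope is $\Ass^{\bm a}_{c'}(W)$.

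\subsection{Adding a word to the cluster word}
Corollary~\ref{cor:main} can be combined with rotations. This gives a second family, which contains links of multi-cluster complexes such as $\Delta(c_K^{k-1}c\,\ww(c))$.

\begin{cor}
Let $u$ be any word in $K\subseteq S$. Then $\Delta(u\,c\,\ww(c))$ is polytopal if and only if the complex $\Delta(u\,c_K\,\ww(c_K))$ of $W_K$ is polytopal. In particular, it is polytopal if each connected component of $K$ has at most two elements.
\end{cor}

\begin{proof}
Partition $S$ into the connected components of $K$ and the singletons of $S\setminus K$. The Coxeter graph is a forest, so we can order these blocks in such a way that $c=c_1\cdots c_r$. Let $u_i$ be the part of $u$ in the $i$-th block. We claim that $\Delta(u\,c\,\ww(c))$ is polytopal if and only if each $\Delta(u_ic_i\,\ww(c_i))$ is.

Write $c=c_1c'$ and, up to commutations, $u=u'u_1$. By (S1) and rotation,
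\[
 \Delta\big(u'u_1c_1\,c'\,\ww(c)\big)\cong\Delta\big(u'u_1c_1\,\ww(c'c_1)\,c'^*\big)\cong\Delta\big((c'u')(u_1c_1)\,\ww(c'c_1)\big).
\]
By Corollary~\ref{cor:main}, this is polytopal if and only if $\Delta(u_1c_1\,\ww(c_1))$ and $\Delta(c'u'\,\ww(c'))$ are. By rotation and (S1), the latter is isomorphic to $\Delta(u'c'\,\ww(c'))$. The claim follows by induction on $r$.

A singleton outside $K$ contributes a complex that consists of two points. Applying the claim to both $W$ and $W_K$ gives the result.
\end{proof}

\subsection{Limits of the result}
Corollary~\ref{cor:main} is an equivalence, so its hypothesis on the blocks cannot be weakened. It does not, however, answer the question of Knutson and Miller. For $r=1$ it says nothing. In particular, it does not decide whether $\Delta(c^k\,\ww(c))$ is polytopal when $W$ is irreducible of rank at least three and $k\ge2$.

The proof also uses that $R$ is a sorting word, in Lemmas~\ref{lem:rigid} and~\ref{lem:kill}. Gorsky's theorem~\cite{G} allows any reduced word $R$ for $w_0$ when the $u_i$ are single letters. We have not proved Corollary~\ref{cor:main} for arbitrary $R$, and it does not contain the results of~\cite{G,BGS,Li}.

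\end{document}
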